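% Claude. Autonomous unpublished manuscript
\magnification=1200
\input amstex
\documentstyle{amsppt}
\def\SO {\Cal O}
\def\SF {\Cal F}
\def\SL {\Cal L}
\def\SU {\Cal U}
\def\Nrd {\operatorname{Nrd}}
\def\Trd {\operatorname{Trd}}
\def\Tr {\operatorname{Tr}}
\def\Spec {\operatorname{Spec}}
\def\Pic {\operatorname{Pic}}
\topmatter
\title A $2$-adic degeneration of rational curves on moduli spaces of $SL(r)$-bundles
\endtitle
\endtopmatter
\document

\heading Introduction \endheading

Much of what is known about moduli spaces of bundles was found by making the curve singular. Gieseker [Gi] let it acquire a node, and Sun [S1] studied the limit of moduli spaces of $SL(r)$-bundles when it breaks into two smooth components. In these works the residue characteristic is zero. Here the curve will break into smooth components over the $2$-adic integers, and we use this to study rational curves on the moduli space.

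Let $C$ be a smooth complex projective curve of genus $g$. Let $N=S\SU_C(r,\SL)$ be the moduli space of stable bundles of rank $r\ge2$ with determinant $\SL$ of degree $d$, where $(r,d)=1$. It is a rational Fano manifold (See [KS]). Its rational curves have been studied since the Hecke curves of Narasimhan and Ramanan (See [NR], [S2], [Ca], [MT]). For $r=2$, Castravet [Ca] showed that the maximal rationally connected quotient of the main component of the space of rational curves of large degree is the Jacobian of $C$. The next question is whether this space is birationally the product of the Jacobian and a projective space. For a homogeneous space $G/P$ in place of $N$ there is no Jacobian, and the spaces of rational curves are indeed rational (See [KP]).

We show that for $N$ the answer is no, in every rank. Hecke modifications along the divisors $D$ of degree $n$ give an irreducible component of the space of rational curves on $N$, with Abel--Jacobi map $D\mapsto\SO(D)\in\Pic^n(C)$. Assume $g\ge16$, $n\ge2g$ and $(r,d+n)=1$. Let $X_M$ be the fibre over $M$, where $(C,M)$ is very general. The corresponding space of {\it parametrized\/} curves is rational, so $X_M$ is unirational. Our main result is that {\it $X_M$ is stably rational if and only if $n$ is odd.} For even $n$ it is not retract rational, and all its unirational parametrizations have even degree (See Theorem 2.4). The criterion behind this applies to other varieties as well (See Theorem 2.2 and Remark 2.5).

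Over a non-closed field a rational curve is a conic, so it defines a quaternion algebra $A$. In Section 1 we let $A$ degenerate to a commutative ring. The divisor $D$ then gives a point of the formal group of the Jacobian with values in this ring. If the formal group has four factors of dimension one and height four, this point satisfies equations which admit no deformation over $\Bbb P^1$ (See Theorem 1.9). In Section 2 we find such degenerations in $X_M$.

The use of differential forms in characteristic $p$ to exclude rational curves is due to Koll\'ar [K1]. For specialization of $R$-equivalence, see [K2] and [A]. Algebras with inseparable residue field are studied in [Ka]. The traces of Section 1 are Deligne's [De], and the equations (1.3) are of the type considered by Shimada [Sh]. Florence and Reichstein [FR] showed that twisted forms of $\overline M_{0,n}$ over non-closed fields need not be retract rational when $n$ is even. Families of such forms over a linear system, which underlie $X_M$, also occur in the work of Bolognesi and Brivio [BB] on bundles with trivial determinant.

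Our method gives nothing for $g<16$, and it does not decide whether $X_M$ has a decomposition of the diagonal. We do not treat the degeneration problem for general $G$-bundles raised in [S1].

\heading \S1 Degeneration of quaternion algebras with a zero cycle \endheading

Let $K$ be the completion of an algebraic closure of $\Bbb Q_2$, with valuation ring $O_K$ and residue field $k$. Fix $\pi,\varpi\in O_K$ with $\pi^4=8$ and $\varpi^{15}=2$. Then
$$|2|<|\pi|<|\varpi|<1,\qquad |\pi^2|<|2\varpi|.$$

\proclaim{Lemma 1.1} For $g\ge16$ there is a stable curve $\Cal C$ over $O_K$, of compact type and genus $g$, whose generic fibre $C$ lies over the generic point of $M_{g,\Bbb Q}$, such that $B=\Pic^0(\Cal C/O_K)$ has the following properties.
\roster
\item The special fibre of $B$ has no point of order $2$.
\item The formal group $\hat B$ has coordinates $z_1,\dots,z_g$ in which it is, modulo $4$, a product $G^4\times G'$. Here $z_1,\dots,z_4$ are the coordinates of the four factors $G$, and the law of $G$ is $\Phi(X+Y,XY)$ with
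$$\Phi(e,f)=e\,(1+\Phi_1)+f^8(1+\Phi_2),\qquad \Phi_1,\Phi_2\in(e,f)O_K[[e,f]].\tag1.1$$
\endroster\endproclaim

\demo{Proof} The curve $C_0: y^3=x^5+1$ has genus $4$ and good reduction over $O_K$. The group $\mu_{15}=\mu_5\times\mu_3$ acts on the differentials $dx/y$, $x\,dx/y^2$, $x^2dx/y^2$, $dx/y^2$ by the characters
$$(1,2),\ (2,1),\ (3,1),\ (1,1)\in\Bbb Z/5\times\Bbb Z/3.$$
These and their inverses are the eight characters of order $15$, so $\Bbb Z[\zeta_{15}]$ acts on the Jacobian.

The ring $\Bbb Z[\zeta_{15}]\otimes\Bbb Z_2$ is a product of two discrete valuation rings of degree $4$, one for each orbit of multiplication by $2$ on these characters. The first three characters lie in one orbit and the last lies in the other. Thus the $2$-divisible group is a product of two groups of height $4$, of dimensions $3$ and $1$. The \'etale part of each has height divisible by $4$, so both are connected.

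Let $G$ be the factor of dimension one. Choose a coordinate on which $\mu_{15}$ acts linearly. Then the group law has only terms of degree $\equiv1\pmod{15}$, and by Lazard's lemma it is
$$X+Y+u\,\frac{X^{16}+Y^{16}-(X+Y)^{16}}2+(\text{terms of degree}\ge31).$$
Since the height is $4$, $u$ is a unit, and we rescale to have $u=1$. This gives (1.1).

Form a chain over $O_K$ of four copies of $C_0$ and $g-16$ copies of the elliptic curve $y^2+y=x^3$, which has supersingular reduction. Its Jacobian satisfies (1) and (2). As $\overline{\Cal M}_g$ is smooth over $\Bbb Z$, we can change the \'etale local coordinates of this $O_K$-point by elements of $4O_K$ so that they become algebraically independent over $\Bbb Q$. This gives $\Cal C$.\enddemo

In what follows $E$ is a field containing $K$. By $O$ we mean a valuation ring of $E$, of any rank, dominating $O_K$. Let $\lambda$ be $2$ or $\pi$.

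\proclaim{Definition 1.2} A quaternion algebra $A$ over $E$ is $\lambda$-wild at $O$ if
$$\Trd(a)^2\in\lambda^2\Nrd(a)\,O\quad\text{for all }a\in A.$$
We then put $\Lambda=\{a\in A\,|\,\Nrd(a)\in O\}$ and $R=\Lambda/\lambda\Lambda$.\endproclaim

\proclaim{Lemma 1.3} A $\lambda$-wild algebra $A$ is a division algebra, $\Lambda$ is a valuation ring of $A$ stable under conjugation, and $[A^*,A^*]\subset1+\lambda\Lambda$. The ring $R$ is commutative and local. The reduced norm induces a multiplicative quadratic form $q:R\to O/\lambda^2$, and $a^2=q(a)$ in the residue field of $R$.\endproclaim

\demo{Proof} A matrix algebra has an element of trace $1$ and norm $0$, so $A$ is a division algebra. We have $\Trd(\Lambda)\subset\lambda O$ and
$$\Nrd(a+b)=\Nrd(a)+\Nrd(b)+\Trd(a\bar b).$$
Hence $\Lambda$ is a ring and $q$ is well defined. For $a\ne0$, either $a$ or $a^{-1}$ lies in $\Lambda$. In the identity
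$$ab-ba=2ab-\Trd(a)b-\Trd(b)a+\Trd(a\bar b)$$
each term on the right has reduced norm in $\lambda^2\Nrd(ab)O$. This gives the statements on commutators and on $R$. The last statement follows from $a^2=\Trd(a)a-\Nrd(a)$.\enddemo

In particular, finitely generated torsion free $\Lambda$-modules are free, and square matrices over $\Lambda$ can be made triangular by elementary row operations.

A {\it triple\/} $(A,L,\xi)$ over $E$ consists of a quaternion algebra $A$, an \'etale $E$-algebra $L$ which splits $A$, and a point $\xi\in B(L)$. Its {\it trace\/} is $\Tr_{L/E}\,\xi\in B(E)=B(O)$. When $A$ is $\lambda$-wild, we attach to the triple a point $\eta\in B(R)$ as follows.

For a flat $O_K$-algebra $S$, let $S_m\subset S^{\otimes m}$ be the ring of symmetric tensors. It represents the multiplicative polynomial laws of degree $m$ on $S$ (See [Ro], [De]). Since $k$ is infinite, interpolation shows that the elements $s^{\otimes m}$ span $S_m$ over $O_K$.

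Write $[L:E]=2m$. There is an embedding $L\subset M_m(A)$, unique up to conjugation, under which the reduced norm restricts to $N_{L/E}$. For $s\in L$, let $\Delta(s)\in A$ be a representative of its Dieudonn\'e determinant. It is the product of the diagonal entries after row reduction, it is defined up to $[A^*,A^*]$, and $\Nrd\Delta(s)=N_{L/E}(s)$. If $s$ is integral over $O$, then $\Delta(s)\in\Lambda$, and its class in $R$ is well defined by Lemma 1.3.

The point $\xi$ extends to the integral closure $O_L$ of $O$ in $L$, which is semilocal. Since $B$ is projective, the extension factors through an affine open set $U=\Spec S$ of $B$. The image of $S$ generates a finite $O$-subalgebra of $O_L$, which stabilizes a $\Lambda$-lattice in $A^m$. We obtain $S\to M_m(R)$, and the determinant gives a homomorphism
$$S_m\to R,\qquad s^{\otimes m}\mapsto\Delta(\xi^*s).\tag1.2$$
The addition $U^m\to B$ factors through $\Spec S_m$, and we let $\eta\in B(R)$ be the resulting point. By (1.2) it does not depend on the lattice, and it is unchanged when $U$ is shrunk. If $L$ is a product of quadratic subfields $L_j\subset A$, then $\eta$ is the sum of the images of the points $\xi|_{L_j}$ under $O_{L_j}\to R$.

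Next let $\eta\in B(R)$ be any point. Factor it through a map $\Spec S'\to B$ with $S'$ flat over $O_K$. The form $S'\to R@>q>>O/\lambda^2$ defines a homomorphism $S'_2\to O/\lambda^2$. Composing with addition, we get a point $\Tr_q\eta\in B(O/\lambda^2)$. This is functorial in $S'$ and $R$ is local, so the point depends only on $\eta$.

\proclaim{Lemma 1.4} Let $(A,L,\xi)$ be a triple with $A$ $\lambda$-wild at $O$.
\roster
\item $\Tr_q\eta$ is the reduction of $\Tr_{L/E}\,\xi$ modulo $\lambda^2$.
\item If a point $\eta'\in\hat B(R)$ has nilpotent coordinates, represented by $V_1,\dots,V_g\in\Lambda$, then $z_i(\Tr_q\eta')=\Phi(\Trd V_i,\Nrd V_i)$ for $i\le4$. If $V_i=0$ for all $i>4$, then $z_i(\Tr_q\eta')=0$ for all $i>4$.
\item If the trace of the triple is zero, then $\eta$ sends the closed point of $\Spec R$ to the origin.
\item Suppose moreover that $O$ has rank one, and that $z_i(\eta)$ is the class of $\varpi v_i$ with $v_i\in\Lambda$, for some $i\le4$. Then $\Trd v_i\in2O$, and $\frac12\Trd v_i$ and $(\Nrd v_i)^8$ have the same residue.
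\endroster\endproclaim

\demo{Proof} (1) Take $S'=S_m$. The restriction of $(S_m)_2\to O/\lambda^2$ to $S_{2m}$ sends $s^{\otimes2m}$ to $N_{L/E}(\xi^*s)$. It is therefore the reduction of the homomorphism $S_{2m}\to O$ given by the $2m$ conjugates of $\xi$.

(2) Take $S'=O_K[z_1,\dots,z_g]/(z)^\nu$ with $\nu$ large. Then $z_i\otimes z_i$ maps to $\Nrd V_i$, and $z_i\otimes1+1\otimes z_i$ maps to $\Trd V_i$. Since $\lambda^2$ divides $4$, Lemma 1.1 gives the formula. For the second assertion, use the quotient of $S'$ by $z_5,\dots,z_g$.

(3) By the last statement of Lemma 1.3, the reduction of $\Tr_q\eta$ at the closed point is twice that of $\eta$. Now apply (1) and Lemma 1.1(1).

(4) In rank one every nonunit of $R$ is nilpotent. Thus (1), (2) and (3) give $\Phi(\varpi\Trd v_i,\varpi^2\Nrd v_i)\in\lambda^2O$. Divide by $2\varpi=\varpi^{16}$ and use (1.1) and $|\lambda^2|<|2\varpi|$.\enddemo

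Let $x_1,\dots,x_g$ be regular functions on an affine neighbourhood $B^0$ of the zero section of $B$ which generate its ideal. The next lemma lets us vary the valuation. For the rest of this section we take $\lambda=\pi$ in the definition of $\eta$.

\proclaim{Lemma 1.5} Let $(A,L,\xi)$ have trace zero, with $A$ $\pi$-wild at $O$. There are a finite set $\Sigma\subset O$ and elements $X_1,\dots,X_g\in A$ with the following property. For every valuation ring $O'\supset\Sigma$ at which $A$ is $\pi$-wild, the $X_j$ represent the values of the $x_j$ at the point $\eta$ attached to $O'$.\endproclaim

\demo{Proof} Choose $S$ for $O$ as above. By Lemma 1.4(3) there is $\gamma\in S_m$, whose image in $R$ is a unit, such that $\{\gamma\ne0\}$ maps into $B^0$ and $x_j$ pulls back to $\gamma_j/\gamma$ with $\gamma_j\in S_m$. Write $\gamma=\sum c_\nu s_\nu^{\otimes m}$ with $c_\nu\in O_K$, and put $\Gamma=\sum c_\nu\Delta(\xi^*s_\nu)$. Define $\Gamma_j$ from $\gamma_j$ in the same way, and let $X_j=\Gamma^{-1}\Gamma_j$.

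Let $\Sigma$ consist of $(\Nrd\Gamma)^{-1}$ and the coefficients of the characteristic polynomials of $\xi^*s$, where $s$ runs through a finite set of generators of $S$. If $O'\supset\Sigma$, the same $S$ and $\gamma$ serve for $O'$, and (1.2) proves the lemma.\enddemo

We now choose the field over which the degeneration takes place. Give $K(y_1,y_2,a_1,a_2,a_3)$ the Gauss norm, and let $F$ be the completion of the maximal unramified extension of its completion. The residue field $\kappa$ is the separable closure of $k(y_1,y_2,a_1,a_2,a_3)$, and $|F^*|=|K^*|$ is divisible. Hence every finite extension of $F$ has degree a power of $2$.

Put $y_0=1$, $y_3=y_1y_2$ and $a_4=1$, and choose $y_4,a_0\in O_F$ such that in $\kappa$
$$y_4^{16}+y_4=\sum_{i=1}^3a_i^2(y_i^{16}+y_i),\qquad a_0=\sum_{i=1}^4a_iy_i^8.$$
Then $(u,\alpha)=(y,a)$ is a $\kappa$-point of the subvariety $Z\subset\Bbb P^4\times\Bbb P^4$ defined by
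$$\sum_{i=0}^4\alpha_i^2u_i=0,\qquad\sum_{i=0}^4\alpha_iu_i^8=0.\tag1.3$$
Note that $y_0,y_1,y_2,y_3$ are linearly independent over the field of squares in $\kappa(\tau)$, where $\tau$ is a variable.

\proclaim{Lemma 1.6} A $\kappa$-morphism $f=(u,\alpha):\Bbb P^1_\kappa\to Z$ with $f(0)=(y,a)$ is constant.\endproclaim

\demo{Proof} Suppose not. If $df=0$, then $f$ factors through $\tau\mapsto\tau^2$, so we may assume $df\ne0$. Represent $u$ by five binary forms of degree $h$ without common zero, and $\alpha$ likewise by forms of degree $e$. Normalize them by $u_0(0)=\alpha_4(0)=1$. Consider the rank three bundles
$$\align T_u&=\ker\bigl(\SO(h)^5@>\alpha^2>>\SO(h+2e)\bigr)\big/\SO\cdot u,\\
T_\alpha&=\ker\bigl(\SO(e)^5@>u^8>>\SO(e+8h)\bigr)\big/\SO\cdot\alpha.\endalign$$
Their degrees are $4h-2e$ and $4e-8h$, so
$$2\deg T_u+\deg T_\alpha=0.\tag1.4$$

A derivation of $\kappa$ acts on binary forms through their coefficients, and it kills squares. By (1.3) we get sections
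$$\partial_{y_1}u,\ \partial_{y_2}u,\ \partial_{y_1}\partial_{y_2}u\in H^0(T_u),\qquad
\partial_{a_1}\alpha,\ \partial_{a_2}\alpha,\ \partial_{a_3}\alpha\in H^0(T_\alpha).$$
Each set of three is independent at $0$, because $u(0)=(1,y_1,y_2,y_1y_2,y_4)$ and $\alpha(0)=(a_0,a_1,a_2,a_3,1)$. Thus both degrees are nonnegative. By (1.4) both are zero, and these sections trivialize the two bundles.

Differentiating (1.3) along $\Bbb P^1$ shows that $df$ maps $T_{\Bbb P^1}=\SO(2)$ into $T_u\oplus T_\alpha=\SO^6$. Hence $df=0$, a contradiction.\enddemo

For $0<\rho<\infty$, let $|\cdot|_\rho$ be the absolute value on $F(t)$ with $|\sum c_it^i|_\rho=\max|c_i|\rho^i$. Its residue field is $\kappa(\tau)$ if $\rho\in|F^*|$, and $\kappa$ otherwise. For $f\ne0$, the function $\log|f|_\rho$ is continuous and piecewise linear in $\log\rho$. If $f$ is regular at $t=0$, then $|f|_\rho$ extends continuously by $|f|_0=|f(0)|$.

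\proclaim{Definition 1.7} Let $E$ be $F$, or $F(t)$ with some $|\cdot|_\rho$. A triple over $E$ is special if it has trace zero, $A$ is $\pi$-wild, and for $1\le i\le4$ the coordinate $z_i(\eta)$ is the class of an element $\varpi v_i$ with $|\Nrd v_i-y_i|<1$.\endproclaim

The last condition does not depend on the representative, since $|\pi|<|\varpi|$. We always put $v_0=1$.

\proclaim{Lemma 1.8} Let $E$ be as in Definition 1.7.
\roster
\item Suppose a quaternion algebra $A$ contains $v_1,v_2,v_3$ with $|\Nrd v_i-y_i|<1$, and with $|\Trd(v_i\bar v_j)|\le|\pi|$ for $0\le i<j\le3$. Then $A$ is $\pi$-wild. If moreover $|\Trd v_i|\le|2|$, it is $2$-wild.
\item The algebra of a special triple is $2$-wild.
\endroster\endproclaim

\demo{Proof} If $\max|c_i|=1$, the residue of $\Nrd(\sum_0^3c_iv_i)$ is that of $\sum c_i^2y_i$, which is not zero. So $v_0,\dots,v_3$ is a basis of $A$, and $|\Nrd(\sum c_iv_i)|=\max|c_i|^2$ for all $c_i$. This proves (1). Assertion (2) follows from (1) and Lemma 1.4(4).\enddemo

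\proclaim{Theorem 1.9} Let $(A,L,\xi)$ be a triple of trace zero over $F(t)$. Suppose that $A$ and $L$ extend to an Azumaya algebra and a finite \'etale algebra at $t=0$ and $t=\infty$. If the fibre at $0$ is special, then the fibre of $A$ at $\infty$ is not split.\endproclaim

\demo{Proof} We say that $\rho\in(0,\infty)$ is special, or $\lambda$-wild, if the triple is so for $|\cdot|_\rho$. For $\rho=0$ these words refer to the fibre at $0$. We show that every $\rho$ is special.

{\it Step 1.} Let $\rho\ge0$ be $2$-wild, and choose a side of $\rho$ (the right side if $\rho=0$). We claim that there are a nondegenerate interval $I$ on that side, containing $\rho$, and elements $v_1,\dots,v_4\in A$, such that $\varpi v_i$ represents $z_i(\eta)$ at every $\pi$-wild point of $I$. If $\rho=0$, the $v_i$ can be taken regular at $t=0$.

Suppose $\rho>0$. The functions $f$ with $|f|_\sigma\le1$ for all $\sigma$ near $\rho$ on the chosen side form a valuation ring $O$. Since $|2|<|\pi|$, the algebra $A$ is $\pi$-wild at $O$. Apply Lemma 1.5, and take $I$ so small that $|f|_\sigma\le1$ for $f\in\Sigma$ and $\sigma\in I$.

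Suppose $\rho=0$. Choose $S$, $\gamma$, $\gamma_j$ in the proof of Lemma 1.5 for the fibre at $0$. Let $\tilde A$, $\tilde L$ be the extensions of $A$, $L$ over $F[t]_{(t)}$. Then $\xi^*S\subset\tilde L$. The ring $\tilde A$ is a discrete valuation ring of $A$, because $\tilde A/t\tilde A$ is a division algebra. A stable lattice gives $\tilde L\subset M_m(\tilde A)$, and row reduction over $\tilde A$ gives representatives $\Delta(\xi^*s)\in\tilde A$ which reduce to those of the fibre. The resulting $\Sigma$ and $X_j$ are regular at $0$ and reduce to those of the fibre. In particular $|f|_\sigma\le1$ for $f\in\Sigma$ and small $\sigma$.

In both cases the $X_j$ represent $x_j(\eta)$ at every $\pi$-wild point of $I$. By Lemma 1.4(3) we have $|\Nrd X_j|_\rho<1$. After shrinking $I$, these norms are bounded on $I$ by a constant less than $1$. Each $z_i$ is a power series in the $x_j$ over $O_K$, and we take for $\varpi v_i$ a sufficiently long truncation of it evaluated at the $X_j$. This proves the claim.

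{\it Step 2.} Let $\rho$ be special. It is $2$-wild by Lemma 1.8, so Step 1 applies on its right. At $\rho$ we have the strict inequalities
$$|\Nrd v_i-y_i|<1,\qquad|\Trd(v_i\bar v_j)|\le|2|<|\pi|.$$
By continuity and Lemma 1.8(1), every $\sigma$ slightly larger than $\rho$ is $\pi$-wild. By Step 1 it is special.

{\it Step 3.} Let $0<\rho<\infty$, and suppose that every $\sigma<\rho$ is special. By continuity $\rho$ is $2$-wild. Apply Step 1 on its left. Then $|\Nrd v_i-y_i|_\sigma<1$ for $\sigma$ slightly less than $\rho$. Hence $|\Nrd v_i|_\rho=1$, and the residue $u_i\in\kappa(\tau)$ of $\Nrd v_i$ is regular at $\tau=0$ with value $y_i$.

The residue field of $\Lambda$ has degree at most $4$ over that of $|\cdot|_\rho$. So there are $c_0,\dots,c_4\in F(t)$ with $\max|c_i|_\rho=1$ such that $w=\sum_0^4c_iv_i$ has $|\Nrd w|_\rho<1$. As $\rho$ is $2$-wild, also $|\frac12\Trd w|_\rho<1$. Let $\alpha_i$ be the residue of $c_i$. By Lemma 1.3 and Lemma 1.4(4), these two inequalities are the two equations (1.3).

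We thus have a morphism $(u,\alpha):\Bbb P^1_\kappa\to Z$ with $u(0)=y$. The first equation of (1.3) forces $\alpha(0)=a$, since $y_0,\dots,y_3$ are independent over $\kappa^2$. By Lemma 1.6 we get $u_i=y_i$. Hence $\rho$ is special.

Since $0$ is special, Steps 2 and 3 show that every $\rho$ is special. If the fibre of $A$ at $\infty$ were split, there would be $b\in A$, regular at $\infty$, whose trace and norm have the values $1$ and $0$ there. Then no large $\rho$ would be $\pi$-wild.\enddemo

\heading \S2 Rational curves on the moduli space of stable $SL(r)$-bundles \endheading

Let $C$ be the curve of Lemma 1.1 and let $m\ge g$. Choose sections $p_1,\dots,p_m$ of the smooth locus of $\Cal C$ with distinct reductions, such that the reductions of $p_1,\dots,p_g$ impose independent conditions on the sections of the dualizing sheaf. Put
$$M=\SO_C(2p_1+\dots+2p_m).$$
Moving the $p_j$ slightly, we may assume that $(C,M)$ lies over the generic point of the universal Picard variety over $\Bbb Q$.

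Choose $e\in\Pic^1(C)(K)$ with $me=\sum p_j$, and embed $C$ in its Jacobian by $p\mapsto p-e$. Let $|M|^0\subset|M|$ be the open set of reduced divisors. If $D=\Spec L$ is a point of $|M|^0$ over a field and $L$ splits $A$, we get a triple of trace zero. We denote it by $(A,D)$.

\proclaim{Proposition 2.1} Let $A_0$ be the quaternion algebra $(y_1^{16}-y_1,\,y_2^{16}-y_2)$ over $F$. The divisors $D\in|M|^0(F)$ which split $A_0$, and for which $(A_0,D)$ is special, are Zariski dense in $|M|_F$.\endproclaim

\demo{Proof} Let $\bold i,\bold j$ be the standard generators of $A_0$, and put
$$v_1=y_1^8+\bold i,\quad v_2=y_2^8+\bold j,\quad v_3=v_1v_2,\quad v_4=a_0+a_1v_1+a_2v_2+a_3v_3.$$
All traces on $O_F[\bold i,\bold j]$ lie in $2O_F$. For $1\le i\le4$, the residues of $\Nrd v_i$ and $\frac12\Trd v_i$ are $y_i$ and $y_i^8$. For $i=4$ this follows from (1.3). By Lemma 1.8(1), $A_0$ is $2$-wild. In this proof we use $\lambda=2$.

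The expression
$$\frac1{2\varpi}\,\Phi\bigl(\varpi\Trd(v_i+c),\ \varpi^2\Nrd(v_i+c)\bigr)$$
is a restricted power series in $c$ over $O_F$, with reduction $c+c^{16}$. By Hensel's lemma it has a zero $c_i$ with $|c_i|<1$, and we replace $v_i$ by $v_i+c_i$. Let $\eta_0\in\hat B(\Lambda/2\Lambda)$ be the point with coordinates $(\varpi v_1,\dots,\varpi v_4,0,\dots,0)$. By Lemma 1.4(2), $\Tr_q\eta_0=0$.

Choose a formal parameter along each $p_j$. Let $w_1,\dots,w_m$ be noncentral elements of the maximal ideal of $\Lambda$. Let $P_j\in C(F(w_j))$ be the point with parameter $w_j$, and let $D(w)$ be the sum of the $P_j$ and their conjugates. This is a reduced divisor over $F$ which splits $A_0$. The point $\eta$ of the corresponding triple is
$$\sum_j(P_j-p_j)\in\hat B(\Lambda/2\Lambda).$$
By the choice of $p_1,\dots,p_g$, the Abel map from the product of the first $g$ formal discs to $\hat B$ is an isomorphism. So we can choose $w$ with $\eta=\eta_0$, taking $w_j=4\bold i$ for $j>g$.

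Let $\Psi(w)\in O_F^g$ be the coordinates of $\SO(D(w))\otimes M^{-1}$ in $\hat B$. By Lemma 1.4(1), $\Psi(w)\equiv0\pmod4$. Now $\Psi$ is a power series over $O_K$ in the $\Trd w_j$ and $\Nrd w_j$. Its linear part in $\Trd w_1,\dots,\Trd w_g$ is the differential of the Abel map, which is invertible.

Replace $w_j$ by $w_j+2b_j$ for $j\le g$, where $b_j\in O_F$. This changes the trace by $4b_j$ and the norm by $2b_j\Trd w_j+4b_j^2$, and we have $|\Trd w_j|<|2|$. Therefore $\frac14\Psi$ is a restricted power series in $b$, with reduction
$$\text{constant}+T\cdot(b_j)_j+T'\cdot(b_j^2)_j,$$
where $T$ and $T'$ are matrices and $T$ is invertible. Up to the constant this is an \'etale endomorphism of $\Bbb G_a^g$. It is onto on $\kappa$-points, as $\kappa$ is separably closed. By Hensel's lemma we can arrange that $\Psi(w)=0$, without changing $\eta$. Then $D(w)\in|M|^0(F)$ and $(A_0,D(w))$ is special.

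The map $(\Trd,\Nrd)$ is a submersion at noncentral elements. Hence the divisors $D(w')$ with $w'$ near $w$ fill a neighbourhood of $D(w)$ in $(\operatorname{Sym}^{2m}C)(F)$. All of them have $\eta=\eta_0$. So the set in the statement contains a nonempty open subset of $|M|(F)$, and it is Zariski dense.\enddemo

\proclaim{Theorem 2.2} Let $X$ be a variety over $K$ with a quaternion Azumaya algebra $\Cal A$ and a morphism $x\mapsto D_x$ to $|M|^0$. Assume that
\roster
\item the conic bundle of $\Cal A$ has a section over the family of divisors $D_x$;
\item the points $x\in X(F)$ for which $(\Cal A_x,D_x)$ is special are Zariski dense.
\endroster
Then $X$ is not retract rational. Moreover, every generically finite dominant rational map from a projective space to $X\times\Bbb P^\ell$, $\ell\ge0$, has even degree.\endproclaim

\demo{Proof} Suppose one of the two conclusions fails. We claim that there are an open subset $W$ of an affine space, a morphism $W\to X$, and a point $w\in W(F)$ whose image is special. For a retraction this follows at once from (2). A map of odd degree is finite and \'etale over a dense open set. Every $F$-point of that set lifts, because $F$ has no nontrivial extension of odd degree. So the claim follows from (2) in this case too.

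Join $w$ to a point $w'\in W(K)$ by a line, with a coordinate $t$ equal to $0$ at $w$ and to $\infty$ at $w'$. By (1) we get a triple of trace zero over $F(t)$, regular at both points. Its fibre at $0$ is special. Its algebra at $\infty$ comes from $K$, so it is split. This contradicts Theorem 1.9.\enddemo

We now describe the rational curves. For the moment $C$ is any curve of genus $g\ge2$ over an algebraically closed field of characteristic zero. A morphism $f:\Bbb P^1\to N$ is given by a bundle $\SF$ on $C\times\Bbb P^1$, unique up to a twist from $\Bbb P^1$. Let $p$ be the projection to $C$, and let $\SF_x$ be the restriction of $\SF$ to $\{x\}\times\Bbb P^1$. We say that $f$ is of {\it Hecke type of degree $n$} if, after a twist,
\roster
\item"(a)" $\SF_x$ is trivial for general $x$;
\item"(b)" $R^1p_*\SF(-1)\cong\SO_D$ for a reduced divisor $D$ of degree $n$;
\item"(c)" $V=(p_*\SF^\vee)^\vee$ is stable.
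\endroster
Conditions (a) and (b) are open. They imply that $\SF_x\cong\SO(1)\oplus\SO^{r-2}\oplus\SO(-1)$ for $x\in D$. Hence $R^1p_*\SF^\vee=0$, and (c) is open too.

Let $\Cal P_n$ be the space of morphisms of Hecke type of degree $n\ge1$. Let $\Cal H_n$ be its image in the space $M_{0,0}(N)$ of unparametrized maps, where it is open. We give them, and the fibres below, the reduced structure.

\proclaim{Lemma 2.3} The space $\Cal P_n$ is nonempty and irreducible, and $PGL(2)$ acts freely on it. Its points correspond bijectively to the points of a dense open set in the variety of $(D,V,\varphi)$. Here $D$ is a reduced divisor of degree $n$, $V$ is a stable bundle of determinant $\SL(D)$, and
$$\varphi=(\varphi_x)_{x\in D}\in\prod_{x\in D}\Bbb P\bigl(\operatorname{Hom}(V_x,H^0(\SO_{\Bbb P^1}(1)))\bigr).$$\endproclaim

\demo{Proof} If all $\varphi_x$ are surjective, the exact sequence
$$0\to\SF\to p^*V@>\varphi>>\SO_D\boxtimes\SO(1)\to0\tag2.1$$
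defines a bundle satisfying (a), (b) and (c), from which $(D,V,\varphi)$ is recovered. Conversely, if $\SF$ satisfies these conditions, the resolution of the diagonal of $\Bbb P^1$ gives
$$0\to p^*p_*\SF^\vee\to\SF^\vee\to R^1p_*\SF^\vee(-1)\boxtimes\SO(-1)\to0.$$
The dual of this sequence is (2.1). An automorphism of $\Bbb P^1$ fixing a surjective $\varphi_x$ up to a scalar is trivial, so the action is free.

It remains to show that for general $(D,V,\varphi)$ the restriction of $\SF$ to every $C\times\{t\}$ is stable. Fix $D$. Hecke modification at the points of $D$ is a smooth morphism from the stack of bundles $V$, with a one dimensional quotient of each $V_x$, to the stack of bundles of determinant $\SL$. In the latter the unstable locus has codimension at least $(r-1)(g-1)+1\ge2$.

For general $V$, the choices of quotients giving an unstable bundle therefore have codimension at least $2$ in $\prod_x\Bbb P(V_x^\vee)$. By Kleiman's theorem for the group $\prod_xPGL(V_x)$, the rational curve defined by a general $\varphi$ avoids them.\enddemo

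Thus the closure of $\Cal H_n$ is an irreducible component of $M_{0,0}(N)$. By (2.1) we have $p_*c_2(\SF)=[D]$, and we call $f\mapsto\SO(D)\in\Pic^n(C)$ the Abel--Jacobi map. Let $P_M\subset\Cal P_n$ and $X_M\subset\Cal H_n$ be its fibres over $M$. A complex pair $(C,M)$ is {\it very general\/} if it lies over the generic point of the universal Picard variety over $\Bbb Q$.

\proclaim{Theorem 2.4} Let $g\ge16$, $n\ge2g$, $r\ge2$ and $(r,d)=(r,d+n)=1$. Let $(C,M)$ be a very general complex curve of genus $g$ with a line bundle of degree $n$. Let $N=S\SU_C(r,\SL)$, where $\SL$ is any line bundle of degree $d$. Then
\roster
\item $P_M$ is rational, and $X_M=P_M/PGL(2)$ is unirational.
\item If $n$ is odd, $X_M$ is stably rational.
\item If $n$ is even, $X_M$ is not retract rational, and in particular not stably rational. Every generically finite dominant rational map from a projective space to $X_M\times\Bbb P^\ell$ has even degree.
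\item If $n$ is even, $\Cal H_n$ is not stably birational to the Jacobian of $C$, or to any other abelian variety.
\endroster\endproclaim

\demo{Proof} (1) By Lemma 2.3, $P_M$ is birational to a fibration over
$$|M|^0\times S\SU_C(r,\SL\otimes M)$$
whose generic fibre is a Weil restriction of $\Bbb P^{2r-1}$ along an \'etale algebra. Here we use the universal bundle, which exists since $(r,d+n)=1$. The generic fibre is rational, and the base is rational by [KS].

(2) Let $X\subset X_M$ be a dense open set over which the variety of $(D,V,\varphi)$ in Lemma 2.3 is a $PGL(2)$-torsor. Let $\Cal A$ be the associated quaternion algebra. Apply $\varphi_x$ to a general rational section of the universal bundle $V$. This gives a point of $\Bbb P(H^0(\SO(1)))$ which depends rationally and equivariantly on $(D,V,\varphi)$ and $x\in D$. After shrinking $X$, the conic bundle of $\Cal A$ thus has a section over the family of divisors $D$.

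If $n$ is odd, $\Cal A$ is generically split by an extension of odd degree, so it is generically split. Then $P_M$ is birational to $X\times PGL(2)$, which proves (2).

(3) Let $n=2m$. The fields $\Bbb C$ and $K$ are algebraically closed of characteristic zero and have the same uncountable cardinality. Since $(C,M)$ is very general, some isomorphism $\Bbb C\cong K$ carries it to the pair chosen at the beginning of this section. So we may work over $K$. We have just verified condition (1) of Theorem 2.2.

To verify condition (2), twist the torsor over $X_F$ by $A_0$. The twisted variety $P'$ is irreducible and dominates $X_F$, and its $F$-points map to points $x$ with $\Cal A_x\cong A_0$. It is open in a fibration over $|M|^0\times S\SU_C(r,\SL\otimes M)$. The fibre of this fibration over an $F$-point $(D,V)$, with $D=\Spec L$, is the Weil restriction of the Severi--Brauer variety of $M_r(A_0)\otimes_FL$.

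When $L$ splits $A_0$, this fibre is rational over $F$, so its $F$-points are dense. By Proposition 2.1, the $F$-points of $P'$ for which $(A_0,D)$ is special are therefore Zariski dense. Theorem 2.2 now gives (3).

(4) By (1), $\Cal H_n\to\Pic^n(C)$ is the maximal rationally connected fibration. A birational map from $\Cal H_n\times\Bbb P^\ell$ to the product of an abelian variety and a projective space would respect these fibrations. Then $X_M\times\Bbb P^\ell$ would be rational for general $M$, contrary to (3).\enddemo

\remark{Remark 2.5} The proof of Theorem 2.4 also applies to the blow-up of $\Bbb P^s$, $s\ge3$, along $C$. Consider rational curves of even degree $\delta>n$ which meet $C$ transversally in a divisor $D\in|M|^0$, where $n\ge2g$ is even. A parametrized curve is given by $D$, by $n$ distinct points of $\Bbb P^1$ labelled by $D$, and by a solution up to scalars of $sn$ independent linear conditions on $H^0(\SO(\delta))^{s+1}$. So these curves form a rational variety. As $\delta$ is even, $\SO(\delta)$ descends to the conic of $A_0$, and the twisted fibre over $D$ is again rational when $D$ splits $A_0$. By Theorem 2.2, the space of unparametrized curves is not retract rational.\endremark

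\Refs
\widestnumber\key{MT}
\ref\key A \paper Stably $\Bbb A^1$-connected varieties that are not $\Bbb A^1$-connected \paperinfo arXiv:2612.25123\endref
\ref\key BB \by M. Bolognesi and S. Brivio \paper Coherent systems and modular subvarieties of $SU_C(r)$ \jour Internat. J. Math. \vol 23 \yr 2012\endref
\ref\key Ca \by A.-M. Castravet \paper Rational families of vector bundles on curves \jour Internat. J. Math. \vol 15 \yr 2004 \pages 13--45\endref
\ref\key De \by P. Deligne \paper Cohomologie \`a supports propres \paperinfo SGA 4, Expos\'e XVII, \S5.5 and \S6.3\endref
\ref\key FR \by M. Florence and Z. Reichstein \paper The rationality problem for forms of $\overline M_{0,n}$ \jour Bull. London Math. Soc. \vol 50 \yr 2018\endref
\ref\key Gi \by D. Gieseker \paper A degeneration of the moduli space of stable bundles \jour J. Differential Geom. \vol 19 \yr 1984 \pages 173--206\endref
\ref\key Ka \by K. Kato \paper Swan conductors for characters of degree one in the imperfect residue field case \jour Contemp. Math. \vol 83 \yr 1989 \pages 101--131\endref
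\ref\key K1 \by J. Koll\'ar \paper Nonrational hypersurfaces \jour J. Amer. Math. Soc. \vol 8 \yr 1995 \pages 241--249\endref
\ref\key K2 \by J. Koll\'ar \paper Specialization of zero cycles \jour Publ. Res. Inst. Math. Sci. \vol 40 \yr 2004 \pages 689--708\endref
\ref\key KP \by B. Kim and R. Pandharipande \paper The connectedness of the moduli space of maps to homogeneous spaces \inbook Symplectic geometry and mirror symmetry \publ World Scientific \yr 2001\endref
\ref\key KS \by A. King and A. Schofield \paper Rationality of moduli of vector bundles on curves \jour Indag. Math. \vol 10 \yr 1999 \pages 519--535\endref
\ref\key MT \by Y. Mustopa and M. Teixidor i Bigas \paper Rational curves on moduli spaces of vector bundles \paperinfo preprint, 2020\endref
\ref\key NR \by M. S. Narasimhan and S. Ramanan \paper Geometry of Hecke cycles I \inbook C. P. Ramanujam, a tribute \publ Springer \yr 1978\endref
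\ref\key Ro \by N. Roby \paper Lois polyn\^omes multiplicatives universelles \jour C. R. Acad. Sci. Paris \vol 290 \yr 1980\endref
\ref\key Sh \by I. Shimada \paper On Frobenius incidence varieties of linear subspaces over finite fields \jour Finite Fields Appl. \vol 18 \yr 2012\endref
\ref\key S1 \by X. Sun \paper Degeneration of $SL(n)$-bundles on a reducible curve \paperinfo arXiv preprint, 2001\endref
\ref\key S2 \by X. Sun \paper Minimal rational curves on moduli spaces of stable bundles \jour Math. Ann. \vol 331 \yr 2005 \pages 925--937\endref
\endRefs
\enddocument
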